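\documentclass{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand\beginpf{\noindent \emph{Proof: }}
\newcommand\eprf{\hfill$\Box$\medskip}
\newcommand\scrF{{\cal F}}
\newcommand\scrM{{\cal M}}
\newcommand\scrP{{\cal P}}
\newcommand\scrR{{\cal R}}
\newcommand\scrU{{\cal U}}
\newcommand\eps{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Infinitely many phase transitions for quadratic maps:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobbs showed that, for uncountably many quadratic maps, the pressure of the potential $-t\log|Df|$ has infinitely many phase transitions. We prove his theorem in full, using one-variable calculus and the ergodic theory of finite-state shifts. Period-doubling cascades, a priori bounds, hyperbolic dimension and Pesin theory are not needed, and the combinatorics of the maps is explicit.
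\end{abstract}

\section*{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Dobbs \cite{Dobbs}: renormalisation can produce infinitely many phase transitions for a single quadratic map.

The theorem is Proposition \ref{prop:main} below. We obtain it with an explicit condition on the combinatorics: any sequence of renormalisation periods with $k_0$ large and $k_{n+1}\geq 7^{k_n}$ will do. The estimates behind it concern a single renormalisation and are collected in Lemma \ref{lem:pressure}. The other propositions of \cite{Dobbs} are not treated here.

Other mechanisms for phase transitions are known. Makarov and Smirnov \cite{MS} explained those of rational maps at negative $t$ by a gap in the Lyapunov spectrum. Coronel and Rivera-Letelier \cite{CRL1}, \cite{CRL2} found transitions at positive $t$ for transitive quadratic maps. For general infinitely renormalisable maps, see Takahasi \cite{Takahasi}.

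Let $f_a(x)=ax(1-x)$, acting on $[0,1]$. For an interval map $f$, write $\scrM(f)$ for the set of its ergodic invariant probability measures. A measure $\mu\in\scrM(f)$ has entropy $h_\mu$ and Lyapunov exponent $\chi_\mu=\int\log|Df|\,d\mu$. As in \cite{Dobbs}, we put
$$
\scrF(\mu,t):=h_\mu-t\chi_\mu,\qquad \scrP(t):=\sup_{\mu\in\scrM(f)}\scrF(\mu,t).
$$
The function $\scrP$ is the \emph{pressure}, and a measure in $\scrM(f)$ attaining the supremum is an \emph{equilibrium state}. A \emph{phase transition} is a point of non-differentiability of $\scrP$.

We keep the plan of \cite{Dobbs}. Measures are sorted into levels, according to the deepest renormalisation interval they enter. Each level has an analytic pressure function, and one arranges that these functions have well-separated slopes and take turns at being the largest. In \cite{Dobbs}, renormalisations close to the Chebyshev map alternate with long cascades of period doublings, and Sullivan's bounds along the cascades separate the slopes. The crossings are located using hyperbolic dimension \cite{DobbsHD}. That proof also calls on the theory of full families and on theorems of Ma\~n\'e, Przytycki and Ledrappier.

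Our main observation is that the cascades are unnecessary, because a renormalisation close to the Chebyshev map separates the slopes by itself. Suppose that it has period $k$, and that the renormalised map is again close to the Chebyshev map. The periodic point on the boundary of the renormalisation interval then has multiplier about $4$, while typical orbits inside expand by a factor of at most about $2$ per return. We show that every return from outside the interval expands by at least $3$ and takes time at most $k$. So the exponents outside are at least $(\log 3)/k$, and those inside are at most $(\log 2.1)/k$. To order the crossings it is then enough to have crude bounds on each pressure function at the single point $t=1$, and these come from adding up lengths of intervals. All the estimates take place in one class of maps which renormalisation preserves.

Several of the tools are borrowed. The first return map and the metric $dx/\sqrt{1-x^2}$ used below are familiar from proofs of Jakobson's theorem; see \cite{Yoccoz}. That renormalisations of high period near the Chebyshev map are almost quadratic goes back to \cite{EEW}. The interpretation of the pressure at $t=1$ as an escape rate is from \cite{BowenRuelle}, and the two-variable pressure of an induced map is a standard device, used for instance in \cite{CRL1}. The vanishing of the exponent on the post-critical Cantor set is well known (see \cite{dFG}); we reprove it by semicontinuity, an argument of a kind also used in \cite{Takahasi}.

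Apart from the ergodic theorem, we quote only the following classical facts.

\begin{enumerate}[(A)]
\item (\cite{Bowen}, \cite{Ruelle}.) Let $\psi$ be a H\"older function on a mixing subshift of finite type $(\Sigma,\sigma)$. The supremum $P_\Sigma(\psi)$ of $h_\nu+\int\psi\,d\nu$ over invariant probability measures is attained by exactly one measure, which is ergodic. One has
$$
P_\Sigma(\psi)=\lim_{m\to\infty}\frac1m\log\sum_C\exp\Big(\sup_C\sum_{i<m}\psi\circ\sigma^i\Big),
$$
where $C$ runs over the cylinders of length $m$. For H\"older $\psi_1,\psi_2$, the function $(t,s)\mapsto P_\Sigma(t\psi_1+s\psi_2)$ is real-analytic.

\item (Kac, Abramov; see \cite{Zweimuller}.) Suppose that the first return map of $f$ to a Borel set $Y$ has bounded return time $\tau$. Then $\mu\mapsto\nu:=\mu|_Y/\mu(Y)$ is a bijection from $\{\mu\in\scrM(f):\mu(Y)>0\}$ to the ergodic probability measures of the return map. It multiplies both entropy and Lyapunov exponent by $\int\tau\,d\nu=1/\mu(Y)$.

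\item (\cite{MisSzl}.) Invariant probability measures of a unimodal map have entropy at most $\log2$.
\end{enumerate}

\section*{Results}

We begin with the class of maps. For a $C^2$ function $\psi$ without critical points, set
$$
N\psi:=\frac{|D^2\psi|}{|D\psi|^2}=\Big|D\Big(\frac1{D\psi}\Big)\Big|.
$$
The chain rule gives
\begin{equation}\label{eq:chain}
N(\psi_2\circ\psi_1)\leq (N\psi_2)\circ\psi_1+\frac{N\psi_1}{|D\psi_2\circ\psi_1|}.
\end{equation}

\begin{dfn}
Let $\eta:=10^{-4}$. The class $\scrU$ consists of the maps $g(x)=\phi(x^2)$ of $[-1,1]$ for which $\phi$ is $C^2$ on $[0,1]$ and
$$
D\phi<0,\qquad \phi(1)=-1,\qquad 1-\eta\leq\phi(0)\leq1,\qquad N\phi\leq\eta .
$$
It carries the topology of uniform convergence.
\end{dfn}

Given $g\in\scrU$, let $v:=g(0)$, let $\alpha$ be the positive fixed point, let $V:=[-\alpha,\alpha]$, and let $\delta$ be the point mass at the fixed point $-1$. The function $1/D\phi$ is $\eta$-Lipschitz and takes the value $-1/(1+v)$. It follows that
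\begin{equation}\label{eq:close}
|D\phi+2|,\quad |D^2\phi|,\quad |g(x)-(1-2x^2)|,\quad |\alpha-\tfrac12|\quad\text{are all at most }10^{-3}.
\end{equation}
In particular $|Dg|\leq5$ everywhere, and
\begin{equation}\label{eq:outside}
|Dg(x)|\geq1.9\quad\text{and}\quad Ng(x)\leq1.1\qquad\text{if }|x|\geq\alpha .
\end{equation}

\begin{lem}\label{lem:metric}
Let $g\in\scrU$ and $\ell(x):=\sqrt{1-x^2}$. Then
$$
|Dg(x)|\,\ell(x)\leq2.1\,\ell(g(x))\ \text{ for all }x,\qquad
|Dg(x)|\,\ell(x)\geq1.9\,\ell(g(x))\ \text{ for }|x|\geq\tfrac1{12}.
$$
Every $\mu\in\scrM(g)$ other than $\delta$ has $\chi_\mu\leq3/4$.
\end{lem}
\beginpf
By the mean value theorem, $v-g(x)=x^2|D\phi(u_1)|$ and $1+g(x)=(1-x^2)|D\phi(u_2)|$ for some $u_1,u_2$. Since $Dg(x)=2xD\phi(x^2)$, we get from (\ref{eq:close}) that
$$
|Dg(x)|\,\ell(x)=2\gamma\sqrt{(v-g(x))(1+g(x))},\qquad\text{where }|\gamma-1|\leq0.002 .
$$
The first inequality follows from $v\leq1$. If $|x|\geq1/12$, then $v-g(x)\geq0.01\geq100(1-v)$, so $1-g(x)\leq1.01\,(v-g(x))$. This gives the second.

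Iterating the first inequality, $|Dg^m(x)|\leq2.1^m/\ell(x)$ on $(-1,1)$. This interval has full measure for $\mu\neq\delta$, so $\chi_\mu\leq\log2.1<3/4$ by the ergodic theorem.
\eprf

From now on $k\geq K$, where $K$ is an absolute constant, large enough for the finitely many numerical inequalities in $k$ that appear below.

Call $g\in\scrU$ \emph{$k$-deep} if $g^i(0)\leq0$ for $2\leq i\leq k$. For such a map and $2\leq i<k$, both $g^i(0)$ and its image are non-positive, so by (\ref{eq:close})
\begin{equation}\label{eq:far}
g^i(0)<-0.706\qquad(2\leq i<k).
\end{equation}
We can therefore define points $\alpha=z_2>z_3>\dots>z_k>0$ successively by $g^j(z_{j+1})=-\alpha$. At each stage $g^j$ maps $[0,z_j]$ increasingly onto $[g^j(0),\alpha]$, and for $|x|<z_j$ the points $g(x),\dots,g^{j-1}(x)$ lie outside $V$.

Write $g^j(x)=\Phi_j(x^2)$, where $\Phi_j:=g^{j-1}\circ\phi$ on $[0,z_j^2]$. By (\ref{eq:chain}), (\ref{eq:outside}) and the inequality $1.1+3/1.9<3$,
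\begin{equation}\label{eq:Phi}
1.9^j\leq D\Phi_j\leq5^j,\qquad N\Phi_j\leq3 .
\end{equation}
In particular $z_k^2\leq2\cdot1.9^{-k}$, so $z_k\leq e^{-0.3k}$.

The next inequality is the source of expansion near the critical point:
\begin{equation}\label{eq:key}
\frac1{Dg^j(x)}\leq\frac{y^2}{2x\,(g^j(y)-g^j(0))}+\frac{3x}2\qquad(0<y\leq x\leq z_j).
\end{equation}
Indeed, $1/D\Phi_j$ equals $y^2/(g^j(y)-g^j(0))$ at some point of $(0,y^2)$, it is $3$-Lipschitz by (\ref{eq:Phi}), and $Dg^j(x)=2xD\Phi_j(x^2)$.

We have $g^k(x)<x$ for small $x>0$, and $g^k(z_k)=\alpha>z_k$. Let $r$ be the smallest fixed point of $g^k$ in $(0,z_k)$, and put $w:=-g^k(0)/r\geq0$. Taking $y=r$ in (\ref{eq:key}) gives
\begin{equation}\label{eq:central}
\frac1{Dg^k(x)}\leq\frac1{2(1+w)}+\frac{3z_k}2<1\qquad(r\leq x\leq z_k).
\end{equation}
So $r$ is the only fixed point of $g^k$ in $(0,z_k]$. Also $r\leq g^k(r)-g^k(0)\leq5^kr^2$, so $r\geq5^{-k}$. Each of $\alpha$, $z_j$, $r$ is thus the unique solution of its equation in a compact interval. Hence these points, and $w$, depend continuously on the $k$-deep map $g$.

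\begin{dfn}
A $k$-deep map $g$ is \emph{$k$-renormalisable} if $1-\eta\leq w\leq1$. Its \emph{renormalisation} is $\scrR g(x):=-g^k(rx)/r$, $x\in[-1,1]$.
\end{dfn}

In this case $g^k$ maps $J:=[-r,r]$ onto $[-wr,r]\subset J$. It is the first return map to $J$, and it is linearly conjugate to $\scrR g$. The integer $k$ is determined by $g$, being the first return time of $0$ to $V$. Moreover $\scrR g\in\scrU$: the function $\tilde\phi(u):=-\Phi_k(r^2u)/r$ is decreasing, with $\tilde\phi(1)=-1$, $\tilde\phi(0)=w$ and $N\tilde\phi\leq3r\leq\eta$.

A continuous family $a\mapsto g_a\in\scrU$ on a compact interval will be called \emph{crossing} if $g_a(0)$ takes both of the values $1-\eta$ and $1$.

\begin{lem}\label{lem:window}
Given a crossing family and $k\geq K$, there is a compact interval of parameters on which every $g_a$ is $k$-renormalisable and $a\mapsto\scrR g_a$ is a crossing family.
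\end{lem}
\beginpf
By (\ref{eq:outside}) and (\ref{eq:far}), a $k$-deep map satisfies $1\geq1+g^k(0)\geq1.9^{k-1}(1-v)$. So a map with $v=1-\eta$ is not $k$-deep. A map with $v=1$ has $g^i(0)=-1$ for all $i\geq2$, so it is $k$-deep and has $w=1/r>1$.

Move from a parameter with $v=1$ towards one with $v=1-\eta$, and stop as soon as $\max_{2\leq i\leq k}g_a^i(0)=0$. All the maps met on the way are $k$-deep. By (\ref{eq:far}), the last of them has $g^k(0)=0$, that is, $w=0$. The continuous function $w$ therefore maps some compact subinterval exactly onto $[1-\eta,1]$.
\eprf

Let $g$ be $k$-renormalisable. We consider the returns to $V$ from outside $J$. For $2\leq j<k$, put $T:=g^j$ on the two intervals $z_{j+1}\leq|x|\leq z_j$. These are the \emph{outer branches} of $T$, and each is onto $V$. Put $T:=g^k$ on the two intervals $r\leq|x|\leq z_k$. These are the \emph{inner branches}, and each is onto $[r,\alpha]$.

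\begin{lem}\label{lem:return}
On every branch, $|DT|\geq3$. The distortion $\sup|DT^m|/\inf|DT^m|$ of any composition of branches is at most $\exp(2\cdot5^k)$. If only outer branches are used, it is at most $e^{14}$.
\end{lem}
\beginpf
By symmetry, take $x>0$. On the inner branch, $DT\geq3$ by (\ref{eq:central}), since $w\geq1-\eta$. On an outer branch, $g^j(x)-g^j(0)\geq0.706-\alpha>1/5$, so (\ref{eq:key}) with $y=x$ gives $DT(x)\geq1/(4x)$. This is at least $3$ if $x\leq1/12$. If $x\geq1/12$, the lower bound of Lemma \ref{lem:metric} applies at each of the $j\geq2$ steps, and $DT(x)\geq1.9^2\,\ell(\alpha)>3$.

Since $T(x)=\Phi_j(x^2)$, inequalities (\ref{eq:chain}) and (\ref{eq:Phi}) give $NT(x)\leq3+1/(xDT(x))$. Thus $NT\leq7$ on the outer branches, and $NT\leq3+1/(3r)\leq5^k$ on the inner ones. If $NT\leq B$ on each branch of a composition, then $N(T^m)\leq3B/2$, by (\ref{eq:chain}) and $|DT|\geq3$. This says that $\log|DT^m(x)|$ is a $(3B/2)$-Lipschitz function of $T^m(x)\in V$. So the distortion is at most $e^{2B}$.
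\eprf

Let $\scrM^{\rm out}(g)$ be the set of $\mu\in\scrM(g)\setminus\{\delta\}$ with $\mu((-r,r))=0$, and let
$$
p_g(t):=\sup_{\mu\in\scrM^{\rm out}(g)}\scrF(\mu,t).
$$

\begin{lem}\label{lem:pressure}
Let $g$ be $k$-renormalisable. Then $p_g$ is real-analytic, and for each $t$ the supremum is attained by exactly one measure. Furthermore,
$$
\frac1k\leq-Dp_g\leq\frac34,\qquad \exp(-6^k)\leq-p_g(1)\leq\exp(-k/4).
$$
\end{lem}
\beginpf
Let $W^+:=[r,\alpha]$ and $W^-:=-W^+$. The domain of an outer branch consists of two closed \emph{pieces}, mapped onto $W^+$ and $W^-$, and a \emph{gap}, mapped onto $(-r,r)$. The domains of the inner branches also count as pieces. Each of $W^\pm$ contains pieces mapped onto $W^+$ and pieces mapped onto $W^-$. Hence the sequences of pieces $C_0C_1\ldots$ with $C_{i+1}\subset T(C_i)$ form a mixing subshift of finite type $\Sigma$. As $|DT|\geq3$, each sequence is the itinerary of exactly one point, and $\lambda:=\log|DT|>1$ is a H\"older function on $\Sigma$. So is the time $\tau\in\{2,\dots,k\}$ for which $T=g^\tau$ on $C_0$.

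By (\ref{eq:outside}), every point of $(-1,1)$ enters $V$, so $\mu(V)>0$ for $\mu\neq\delta$. Away from the iterated preimages of $\alpha$, the map $T$ is the first return map to $V$ and itineraries are unique. The point $\alpha$ has only one itinerary, which is constant. Its other preimages, and their eventually constant itineraries, carry no invariant mass. So (B) gives a bijection $\mu\leftrightarrow\nu$ between $\scrM^{\rm out}(g)$ and the ergodic probability measures on $\Sigma$, with
$$
h_\mu=\frac{h_\nu}{\int\tau\,d\nu},\qquad\chi_\mu=\frac{\int\lambda\,d\nu}{\int\tau\,d\nu}\geq\frac1k .
$$
(For the point mass at $\alpha$, where $T=g^2$, these formulae are immediate.)

By (A), the function $Q(t,s):=P_\Sigma(-t\lambda-s\tau)$ is analytic, and $-k\leq\partial_sQ\leq-2$. The equation $Q(t,s)=0$ therefore has a unique solution $s(t)$, analytic in $t$. Since
$$
\scrF(\mu,t)-s=\frac{h_\nu+\int(-t\lambda-s\tau)\,d\nu}{\int\tau\,d\nu},
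$$
we have $\scrF(\mu,t)\leq s(t)$, with equality for exactly one measure $\mu_t$. Thus $p_g=s$. The line $\scrF(\mu_t,\cdot)$ touches $p_g$ from below at $t$, so $-Dp_g(t)=\chi_{\mu_t}$. This lies in $[1/k,3/4]$ by the bound above and Lemma \ref{lem:metric}.

It remains to estimate $p_g(1)$. A cylinder of length $m$ corresponds to an interval which $T^m$ maps onto $W^+$ or $W^-$. Let $L_m$ be the total length of these intervals. By (A) and bounded distortion,
$$
\beta:=-Q(1,0)=-\lim_{m\to\infty}\frac1m\log L_m .
$$
Each of $W^\pm$ contains a gap on which $T=g^2$, of length at least $2r/25\geq5^{-k-2}$. Pulling this gap back, Lemma \ref{lem:return} gives
$$
L_{m+1}\leq\big(1-5^{-k-2}e^{-2\cdot5^k}\big)L_m .
$$
In the other direction, let $L'_m$ be the total length of the intervals mapped onto $V$ by a composition of $m$ outer branches. The domains of the outer branches cover $V\setminus(-z_k,z_k)$, so
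$$
L'_{m+1}\geq\big(1-e^{14}z_k/\alpha\big)L'_m,\qquad\text{and}\qquad L_m\geq L'_{m+1}.
$$
As $z_k\leq e^{-0.3k}$ and $k\geq K$, these estimates give $k\exp(-6^k)\leq\beta\leq\exp(-k/4)$. Finally, $Q(1,p_g(1))=0$ and the bounds on $\partial_sQ$ give $\beta/k\leq-p_g(1)\leq\beta/2$.
\eprf

\begin{prop}\label{prop:main}
To each sequence of integers with $k_0\geq K$ and $k_{n+1}\geq7^{k_n}$ one can assign a parameter $a$, different sequences giving different parameters, such that the pressure $\scrP$ of $f_a$ has the following properties.
\begin{itemize}
\item The phase transitions are exactly the points of a sequence
$$t_{-1}<0<t_0<t_1<\cdots,\qquad t_n\to1 .$$
In particular, there is none at $0$ or in $[1,\infty)$.
\item $\scrP$ is analytic on $(-\infty,t_{-1})$ and on each interval $(t_{n-1},t_n)$, $n\geq0$.
\item $\scrP$ is strictly decreasing on $(-\infty,1)$ and vanishes on $[1,\infty)$.
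\item There are exactly two equilibrium states at each $t_n$, and exactly one at every other $t<1$.
\end{itemize}
Hence uncountably many quadratic maps have these properties.
\end{prop}
\beginpf
The change of variable $x\mapsto2x-1$ turns $f_a$ into $x\mapsto\frac a2(1-x^2)-1$. For $a\in[4-2\eta,4]$ these maps form a crossing family. Applying Lemma \ref{lem:window} with $k_0,k_1,\dots$ in turn, we get nested compact intervals of parameters. Take $a$ in their intersection, and call the corresponding map $f$. Then $g_n:=\scrR^nf$ is $k_n$-renormalisable for every $n\geq0$. Since $g_n$ determines $k_n$, the parameter determines the sequence.

Put $q_0:=1$ and $q_{n+1}:=k_nq_n$. There are nested intervals $[-1,1]=J_0\supset J_1\supset\cdots$ such that $f^{q_n}$ maps $J_n$ into itself, is the first return map to $J_n$, and is linearly conjugate there to $g_n$. The \emph{level} of $\mu\in\scrM(f)$ is the supremum of those $n$ for which $\mu(\mathrm{int}\,J_n)>0$. The measure $\delta$ is the only one for which there is no such $n$; we give it level $-1$.

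We first check that a measure $\mu$ of infinite level has $\scrF(\mu,t)=0$ for all $t$. By (B), (C) and Lemma \ref{lem:metric}, $h_\mu\leq(\log2)/q_n$ and $\chi_\mu\leq3/(4q_n)$ for every $n$. So $h_\mu=0$ and $\chi_\mu\leq0$. Let $\mu_n$ be the invariant measure on the periodic orbit which meets $\partial J_n$; its exponent is $q_n^{-1}\log|Dg_n(-1)|>0$. The intervals $f^i(J_n)$, $0\leq i<q_n$, are disjoint, and both $\mu$ and $\mu_n$ give each of them mass $1/q_n$. Hence, for Lipschitz $\psi$,
$$
\Big|\int\psi\,d\mu-\int\psi\,d\mu_n\Big|\leq\frac{2\,\mathrm{Lip}(\psi)}{q_n}\longrightarrow0 .
$$
For $\psi=\max(\log|Df|,-M)$ this gives $\int\psi\,d\mu\geq0$. Letting $M\to\infty$, we get $\chi_\mu\geq0$, as required.

Now let $p_n(t)$ be the supremum of $\scrF(\mu,t)$ over measures of level $n$. Then $p_{-1}(t)=-t\log a$. For $n\geq0$, (B) identifies the measures of level $n$ with $\scrM^{\rm out}(g_n)$, and $p_n=p_{g_n}/q_n$. Put $\eps_n:=-p_{g_n}(1)$. By Lemma \ref{lem:pressure}, each $p_n$ is analytic and is attained at each $t$ by exactly one measure, and
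\begin{equation}\label{eq:bands}
\frac1{q_{n+1}}\leq-Dp_n\leq\frac3{4q_n},\qquad p_n(1)=-\frac{\eps_n}{q_n}<0\qquad(n\geq0).
\end{equation}
In particular $p_n(t)\to0$ for each $t$, so $\scrP=\sup_np_n$. The same lemma and the growth of the $k_n$ give
\begin{equation}\label{eq:growth}
8k_{n+1}\eps_{n+1}\leq\exp(-k_{n+1}/5)<\exp(-6^{k_n})\leq\eps_n,\qquad 4k_0\eps_0<1 .
\end{equation}

By (\ref{eq:bands}) and $\log a>1$, the derivative of $p_n-p_{n+1}$ is at most $-1/(4q_{n+1})$ for every $n\geq-1$. So $p_n-p_{n+1}$ has a unique zero $t_n$, and the two graphs cross transversally there. We have $t_{-1}<0$, because $p_0(0)\geq1/k_0-\eps_0>0=p_{-1}(0)$. For $n\geq0$, (\ref{eq:bands}) and (\ref{eq:growth}) show that
$$
\frac{\eps_n}{2q_n}\leq(p_{n+1}-p_n)(1)\leq\frac{\eps_n}{q_n},\qquad
\frac1{4q_{n+1}}\leq D(p_{n+1}-p_n)\leq\frac1{q_n}.
$$
Therefore
$$
\tfrac12\eps_n\leq1-t_n\leq4k_n\eps_n .
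$$
By (\ref{eq:growth}), $0<t_0<t_1<\cdots$ and $t_n\to1$.

Set $t_{-2}:=-\infty$, and let $t_{n-1}<t\leq t_n$ for some $n\geq-1$. The ordering of the crossing points means that
$$
p_{-1}(t)<\dots<p_n(t),\qquad p_n(t)\geq p_{n+1}(t)>p_{n+2}(t)>\cdots\longrightarrow0,
$$
with $p_n(t)=p_{n+1}(t)$ only when $t=t_n$. Thus $\scrP(t)=p_n(t)>0$, and no measure of infinite level is an equilibrium state. On $(t_{n-1},t_n)$ the pressure is analytic, with negative derivative and a single equilibrium state. At $t_n$ it has a corner, and there are exactly two equilibrium states, one of level $n$ and one of level $n+1$.

For $t\geq1$ every $p_n(t)$ is negative, so $\scrP(t)=\lim_np_n(t)=0$. Finally, if $n\geq0$ and $t_{n-1}<t\leq t_n$, then $0<\scrP(t)\leq(1-t)/q_n$ by (\ref{eq:bands}). Hence $\scrP$ is differentiable at $1$, with derivative zero.
\eprf

We close by noting how little of the quadratic family was used: that it is a crossing family, and that $\log|Dg(-1)|>1$, which holds throughout $\scrU$. Proposition \ref{prop:main} is therefore true in every crossing family, with no analyticity and no hypothesis on the Schwarzian derivative.

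\end{document}
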